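\documentclass[a4paper, 11pt]{article}

\usepackage[margin=1.35in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{assumption}{Assumption}

\DeclareMathOperator{\id}{Id}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{A Series Formula for Stein Kernels under a Spectral Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Courtade, Fathi and Pananjady that a centered probability measure on $\R^d$ satisfying a Poincar\'e inequality, or a converse weighted one with a moment condition, has a unique Stein kernel of gradient form. The kernel is written down as an orthogonal series. One line of computation on the partial sums proves both its convergence and the original $L^2$ bound, with no representation theorem and no variational problem. We also correct one point in the weighted statement: the function whose gradient is the kernel lies in a weighted Sobolev space, but need not be square integrable.
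\end{abstract}

\section{Introduction}

Stein's method \cite{Ste72} compares a probability distribution with a target by testing it against an integration by parts formula that characterizes the target. For the standard Gaussian measure $\gamma$ on $\R^d$, the comparison can be encoded in a single matrix field. A map $\tau : \R^d \longrightarrow \mathcal{M}_d(\R)$ is a \emph{Stein kernel} for a probability measure $\nu$ if
\begin{equation} \label{eq_stein}
\int x \cdot \varphi \, d\nu = \int \langle \tau, \nabla \varphi \rangle_{\mathrm{HS}} \, d\nu
\end{equation}
for all vector-valued test functions $\varphi$. The constant field $\id$ is a kernel for $\gamma$, and the distance from $\tau$ to $\id$ in $L^2(\nu)$ bounds the Wasserstein distance $W_2(\nu,\gamma)$ \cite{LNP15}. Square-integrable kernels therefore yield rates in the central limit theorem.

On the line, \eqref{eq_stein} is solved by one integration; see \cite{Dob25} for a complete treatment. In higher dimension, kernels have been obtained from moment maps \cite{Fat19} and from integrals of the density \cite{MRRS23}. The result that concerns us is the main theorem of Courtade, Fathi and Pananjady \cite[Theorem 2.4]{CFP19}: a Poincar\'e inequality, possibly of converse weighted type, yields a unique kernel of the form $\nabla g$, with a dimension-free bound on its norm.

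Their proof obtains $g$ from the Lax--Milgram theorem, and then derives the bound from an energy functional that $g$ minimizes. This scheme is reused in \cite{Sau19, Fat18}, and D\"obler \cite{Dob25} points out that it is not constructive. Arras and Houdr\'e \cite{AH22} work instead with closed forms and their semigroups. The shortest argument we know of is that of C\'ebron, Fathi and Mai \cite[Section 3]{CFM20}, written for the unweighted problem in free probability. They quotient the test functions by those of zero energy, complete the quotient, apply the Riesz representation theorem, and map the resulting element isometrically into $L^2$.

Our starting point is that \eqref{eq_stein} already lists the Fourier coefficients of the kernel. If $e_1, e_2, \dots$ are test functions whose gradients form an orthonormal basis of the space of gradients, then the only candidate of gradient form is
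\begin{equation} \label{eq_series}
\tau_\nu = \sum_k \left( \int x \cdot e_k \, d\nu \right) \nabla e_k .
\end{equation}
We keep the elementary estimate \eqref{eq_key} of \cite{CFP19}, which \cite{CFM20} also uses, and apply it to the partial sums. This single line, \eqref{eq_line} below, takes the place of both the abstract existence theorem and the energy argument. Besides the Cauchy--Schwarz inequality and the Gram--Schmidt process, we use only that $L^2$ is complete and separable.

Expansion in functions that are orthonormal for the energy is a classical way to solve elliptic problems, closely related to the Ritz method \cite{BS53, Mik64}. It is also one way to prove the Riesz theorem in a separable space. We claim no novelty for the device itself, only for its use here, where it gives the whole theorem from first principles in a few lines, together with a formula.

One clause of the original statement has to be amended. In \cite{CFP19}, $g$ is asserted to lie in the unweighted Sobolev space even when the inequality is weighted, and Section \ref{sec_weight} gives a counterexample. We place $g$ in the weighted space, and recover the original clause in every case where it is true. All other assertions, including the entire spectral gap case, are proved as originally stated.

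\section{On the construction of Stein kernels}

\begin{assumption}
Throughout, $\nu$ is a Borel probability measure on $\R^d$ with $\int |x|^2 d\nu < \infty$.
\end{assumption}

Absolute continuity, which is assumed in \cite{CFP19}, will not be needed. We write $\langle \cdot, \cdot \rangle$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\nu)$, using the Hilbert--Schmidt product on matrices. Let $\D$ be the space of smooth $f : \R^d \longrightarrow \R^d$ with $\|f\| + \|\nabla f\| < \infty$. As in \cite{CFP19}, $W^{1,2}_\nu$ is the closure of $\D$ for this norm, and $W^{1,2}_{\nu,0}$ is its subspace of mean zero. Closures are taken among pairs $(f, \nabla f)$, so that each element comes with its gradient.

\begin{defn}
A Stein kernel for $\nu$ is a matrix field $\tau$ satisfying \eqref{eq_stein} for all $\varphi \in W^{1,2}_\nu$. The Stein discrepancy $S(\nu|\gamma) \in [0,\infty]$ is the infimum of $\|\tau - \id\|$ over all Stein kernels.
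\end{defn}

\begin{defn}
A gradient basis is a finite or infinite sequence $(e_k)$ in $\D$ whose gradients are orthonormal in $L^2(\nu)$ and span a dense subspace of $\{\nabla f : f \in \D\}$.
\end{defn}

To obtain one, take a dense sequence in $\{\nabla f : f \in \D\}$, which exists because $L^2(\nu)$ is separable, and apply the Gram--Schmidt process, discarding dependent terms.

\begin{defn}
Let $\omega : \R^d \longrightarrow (0,\infty)$ be measurable, and set $\|f\|_\omega^2 := \int |f|^2 \omega \, d\nu$. The measure $\nu$ satisfies a converse weighted Poincar\'e inequality with weight $\omega$ if
\begin{equation} \label{eq_poincare}
\inf_{c \in \R^d} \|f - c\|_\omega \leq \|\nabla f\| \qquad \forall f \in \D.
\end{equation}
The Poincar\'e inequality with constant $C_p$ is the case $\omega = 1/C_p$.
\end{defn}

The scalar inequality assumed in \cite{CFP19} gives \eqref{eq_poincare} by summing over coordinates. The best $c$ in \eqref{eq_poincare}, denoted by $c(f)$, is linear in $f$: it is the mean of $f$ for the measure $\omega \, d\nu$ if that measure is finite, and otherwise it is the only $c$ with $\|f-c\|_\omega < \infty$. Let $W^{1,2}_{\nu,\omega,0}$ be the closure of $\{f \in \D : c(f) = 0\}$ for the norm $\|f\|_\omega + \|\nabla f\|$. Then \eqref{eq_poincare} reads
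\begin{equation} \label{eq_centered}
\|f\|_\omega \leq \|\nabla f\| \qquad \forall f \in W^{1,2}_{\nu,\omega,0}.
\end{equation}
When $\omega$ is constant, $c(f) = \int f d\nu$ and this space is $W^{1,2}_{\nu,0}$.

\subsection{A Poincar\'e inequality makes the series converge}

\begin{thm} \label{main_thm}
Let $\nu$ be centered and satisfy a converse weighted Poincar\'e inequality with weight $\omega$, and suppose that $K := \int |x|^2 \omega^{-1} d\nu < \infty$. Then there is exactly one $g \in W^{1,2}_{\nu,\omega,0}$ for which $\tau_\nu = \nabla g$ is a Stein kernel, and
\begin{equation*}
\int \|\tau_\nu\|_{\mathrm{HS}}^2 \, d\nu \leq \int |x|^2 \omega^{-1} d\nu .
\end{equation*}
The kernel is given by \eqref{eq_series}, for any gradient basis $(e_k)$.

In particular, if $\nu$ is centered and satisfies a Poincar\'e inequality with constant $C_p$, then there is exactly one such $g$ in $W^{1,2}_{\nu,0}$, and
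\begin{equation*}
\int \|\tau_\nu\|_{\mathrm{HS}}^2 \, d\nu \leq C_p \int |x|^2 d\nu, \qquad S(\nu|\gamma)^2 \leq (C_p - 2) \int |x|^2 d\nu + d .
\end{equation*}
\end{thm}

\begin{proof}
Since $\nu$ is centered, $|\langle x, f \rangle| = |\langle x, f - c \rangle| \leq \sqrt{K} \, \|f - c\|_\omega$ for all $f \in \D$ and $c \in \R^d$. So, as in \cite{CFP19},
\begin{equation} \label{eq_key}
|\langle x, f \rangle| \leq \sqrt{K} \, \|\nabla f\| \qquad \forall f \in \D.
\end{equation}
Take a gradient basis, and subtract constants so that $c(e_k) = 0$. Set $a_k := \langle x, e_k \rangle$ and $g_n := \sum_{k \leq n} a_k e_k$. Then
\begin{equation} \label{eq_line}
\|\nabla g_n\|^2 = \sum_{k \leq n} a_k^2 = \langle x, g_n \rangle \leq \sqrt{K} \, \|\nabla g_n\|,
\end{equation}
so $\sum_k a_k^2 \leq K$. The orthogonal series $\sum_k a_k \nabla e_k$ therefore converges in $L^2(\nu)$. By \eqref{eq_centered}, $g_n$ converges to some $g$ in $W^{1,2}_{\nu,\omega,0}$, and $\|\nabla g\|^2 = \sum_k a_k^2 \leq K$.

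The identity $\langle x, \varphi \rangle = \langle \nabla g, \nabla \varphi \rangle$ holds for $\varphi = e_k$, where both sides equal $a_k$. Both sides are linear in $\varphi$ and bounded by $\sqrt{K} \, \|\nabla \varphi\|$, so it holds on $\D$ by density. It extends to $W^{1,2}_\nu$ because $x \in L^2(\nu)$. Thus $\nabla g$ is a Stein kernel.

If $h \in W^{1,2}_{\nu,\omega,0}$ is another solution, then $\nabla (g - h)$ is orthogonal to $\{\nabla f : f \in \D\}$ and lies in its closure. Hence it vanishes, and $h = g$ by \eqref{eq_centered}.

Finally, the test function $\varphi(x) = x$ gives $\langle \tau_\nu, \id \rangle = \|x\|^2$, so
\begin{equation} \label{eq_disc}
S(\nu|\gamma)^2 \leq \|\tau_\nu - \id\|^2 = \sum_k a_k^2 - 2\|x\|^2 + d.
\end{equation}
For $\omega = 1/C_p$ we have $K = C_p \|x\|^2$, which gives the last two bounds.
\end{proof}

\subsection{The weight cannot be dropped from the Sobolev space} \label{sec_weight}

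This subsection plays no part in the proof above. It compares Theorem \ref{main_thm} with the wording of \cite[Theorem 2.4]{CFP19}, which has $W^{1,2}_{\nu,0}$ in place of $W^{1,2}_{\nu,\omega,0}$ for every weight. The argument there establishes coercivity only for the weighted norm, and the difference matters.

\begin{prop}
On $\R$, let $\nu$ have density $p(x) = Z^{-1}(1+x^2)^{-3}$, and let $\omega(x) = 6/(1+x^2)$. The hypotheses of \cite[Theorem 2.4]{CFP19} and of Theorem \ref{main_thm} hold, but no $h \in W^{1,2}_\nu$ has a Stein kernel as its derivative.
\end{prop}

\begin{proof}
The measure is centered, and both $\int x^2 d\nu$ and $K$ are finite. If $f$ is locally Lipschitz and $x > 0$, then $(f(x) - f(0))^2 \leq x \int_0^x f'(t)^2 dt$. Since $x \omega p = -p'$, Tonelli's theorem gives
\[
\int_0^\infty (f - f(0))^2 \omega p \, dx \leq \int_0^\infty f'(t)^2 \int_t^\infty x \omega p \, dx \, dt = \int_0^\infty f'(t)^2 p(t) \, dt .
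\]
Adding the same bound on $(-\infty, 0)$ proves the converse weighted Poincar\'e inequality.

Suppose that $h \in W^{1,2}_\nu$ and that $h'$ is a Stein kernel. As $p$ is locally bounded below, $h'$ is the weak derivative of $h$. Compactly supported test functions give $(h'p)' = -xp$ in the sense of distributions, so
\[
h'(x) = \tfrac14 (1 + x^2) + b \, (1+x^2)^3
\]
for some $b \in \R$. The condition $h' \in L^2(\nu)$ forces $b = 0$. Then $h(x) = x^3/12 + x/4$ up to a constant, and $h^2 p$ has a positive limit at infinity. This contradicts $h \in L^2(\nu)$.
\end{proof}

Square integrability of $g$ is the only obstruction, and uniqueness in the unweighted space always holds.

\begin{prop}
Under the hypotheses of Theorem \ref{main_thm}, at most one $h \in W^{1,2}_{\nu,0}$ has a Stein kernel as its gradient. Such an $h$ exists if and only if $g \in L^2(\nu)$, as is the case when $\inf \omega > 0$. Then $h = g - \int g \, d\nu$ and $\nabla h = \tau_\nu$.
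\end{prop}

\begin{proof}
Given such an $h$, take $h_n \in \D$ converging to it in $W^{1,2}_\nu$. By \eqref{eq_centered}, $h_n - c(h_n)$ converges in $W^{1,2}_{\nu,\omega,0}$. The limit has gradient $\nabla h$, so it is $g$. Along a subsequence both convergences hold almost everywhere, so $h - g$ is constant. Hence $g \in L^2(\nu)$ and $h = g - \int g \, d\nu$.

Conversely, let $g \in L^2(\nu)$, and pass to a subsequence along which $g_n \to g$ almost everywhere. Apply $T_R(t) := R \tanh(t/R)$ to each coordinate. Since $T_R$ and $T_R'$ are bounded and continuous, $T_R(g_n) \in \D$ converges in $W^{1,2}_\nu$ to $T_R(g)$, with gradient $\operatorname{diag}(T_R'(g)) \nabla g$. Since $|T_R(t)| \leq |t|$ and $|T_R'| \leq 1$, dominated convergence as $R \to \infty$ shows that $g \in W^{1,2}_\nu$, with gradient $\tau_\nu$. It remains to subtract the mean.
\end{proof}

The applications in \cite{CFP19} use the kernel and its norm rather than $g$, so the correction does not affect them.

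\subsection{Extension to other reference measures}

For a reference measure $e^{-V}dx$ with $V$ smooth, Stein kernels are defined by putting $\nabla V$ in place of $x$ on the left of \eqref{eq_stein}. Apart from its last paragraph, the proof of Theorem \ref{main_thm} uses only that the field $x$ has mean zero and is square integrable for $d\nu$ and $\omega^{-1} d\nu$. It therefore also proves the following, which contains \cite[Theorem 2.8]{CFP19}.

\begin{thm}
Let $\nu$ satisfy \eqref{eq_poincare}, with $\int \nabla V d\nu = 0$ and $\int |\nabla V|^2 (1 + \omega^{-1}) \, d\nu < \infty$. For any gradient basis, $\tau = \sum_k \langle \nabla V, e_k \rangle \nabla e_k$ is a Stein kernel for $\nu$ relative to $e^{-V}dx$. It is the gradient of an element of $W^{1,2}_{\nu,\omega,0}$, and $\|\tau\|^2 \leq \int |\nabla V|^2 \omega^{-1} d\nu$.
\end{thm}

\section{A general formula for the Stein discrepancy}

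The series computes the discrepancy whenever it is finite, with or without a Poincar\'e inequality. The minimality argument below appears in \cite{CFM20} in the free setting.

\begin{thm}
The discrepancy $S(\nu|\gamma)$ is finite if and only if \eqref{eq_key} holds for some finite constant $K$. In that case, for any gradient basis,
\[
S(\nu|\gamma)^2 = \sum_k \left( \int x \cdot e_k \, d\nu \right)^2 - 2 \int |x|^2 d\nu + d .
\]
\end{thm}

\begin{proof}
A Stein kernel $\tau \in L^2(\nu)$ gives \eqref{eq_key} with $K = \|\tau\|^2$, by the Cauchy--Schwarz inequality. Conversely, the convergence of \eqref{eq_series}, the Stein identity for its sum $\tau_\nu$, and \eqref{eq_disc} were deduced from \eqref{eq_key} alone. For any other kernel $\tau \in L^2(\nu)$, the difference $\tau - \tau_\nu$ is orthogonal to $\{\nabla f : f \in \D\}$, whose closure contains $\tau_\nu - \id$. So $\|\tau - \id\| \geq \|\tau_\nu - \id\|$, and \eqref{eq_disc} is an equality.
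\end{proof}

\noindent We close with two comments.
\begin{itemize}
\item The sufficient condition in \cite[Remark 2.1]{CFP19} asks for \eqref{eq_key} together with a function attaining equality. The second requirement can be omitted.
\item If $\int |x|^2 d\nu = d$, start the basis with $e_1 = x/\sqrt{d}$. Then $\tau_\nu = \id + \sum_{k \geq 2} a_k \nabla e_k$ and $S(\nu|\gamma)^2 = \sum_{k \geq 2} a_k^2$. The first term of the series is the Gaussian kernel, and the discrepancy is the norm of the rest.
\end{itemize}

\end{document}
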